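\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio=1:1, bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof for piecewise constant policies]{A short proof of order 1/4 convergence for piecewise constant policies, and the sharp order 1/2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobsen, Picarelli and Reisinger (\emph{Electron.\ Commun.\ Probab., 24(59), 2019}) proved that holding the control of a possibly degenerate diffusion constant on intervals of length $h$ lowers the value function by at most $Ch^{1/4}$. We give a short, self-contained proof under the same assumptions. It uses no auxiliary control problem with shaken coefficients, no smoothing of the data and no mollification in time. The main step is to average the one-step Bellman inequality against an explicit positive kernel which depends on the control. Afterwards we show that another choice of kernel gives the order $1/2$, and that this order is sharp.
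\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the value that is lost in a stochastic control problem when the control may change only on a time grid. Let $W$ be a $p$-dimensional Wiener process on a complete filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$, and let $\cA$ consist of the progressively measurable processes taking values in $A\subseteq\R^m$. Fix $T>0$ and abbreviate $\varphi(t,x,a)$ to $\varphi_a(t,x)$. A control $\alpha\in\cA$ and a starting point $(t,x)\in[0,T]\times\R^d$ determine the state $X=X^{\alpha,t,x}$ and the payoff by
\begin{gather*}
X_s=x+\int_0^s b_{\alpha_r}(t+r,X_r)\dd r+\int_0^s\sigma_{\alpha_r}(t+r,X_r)\dd W_r,\qquad 0\le s\le T-t,\\
J^\alpha(t,x):=\E\Big[\int_0^{T-t}f_{\alpha_r}(t+r,X_r)\dd r+g(X_{T-t})\Big].
\end{gather*}
For $h>0$, let $\cA_h$ consist of those controls which are constant on each interval $[nh,(n+1)h)$. The two value functions to be compared are
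\[
v:=\sup_{\alpha\in\cA}J^\alpha\qquad\text{and}\qquad v_h:=\sup_{\alpha\in\cA_h}J^\alpha .
\]
The assumptions are those of \cite{JPR19}; we use the Euclidean norm for vectors and matrices.
\begin{itemize}
\item[\textbf{(H1)}] The set $A$ is compact.
\item[\textbf{(H2)}] The functions $b$ and $\sigma$, with values in $\R^d$ and $\R^{d\times p}$, are continuous on $[0,T]\times\R^d\times A$, and each $\varphi\in\{b,\sigma\}$ satisfies
\[
|\varphi_a(t,x)|\le C_0,\qquad |\varphi_a(t,x)-\varphi_a(s,y)|\le C_0\big(|x-y|+|t-s|^{1/2}\big).
\]
\item[\textbf{(H3)}] The real-valued function $f$ is continuous and satisfies the same two bounds with a constant $C_1$, and $g:\R^d\to\R$ is $C_1$-Lipschitz.
\end{itemize}

Krylov \cite{Kry99} proved $v-v_h\le Ch^{1/6}$. His strategy, which we keep, is to turn the discrete value function into a regular approximate supersolution of the Bellman equation and then apply It\^o's formula. He builds this function by mollifying, in space and time, the value of a second control problem whose coefficients are ``shaken''. Barles and Jakobsen \cite{BJ07} obtained the order $1/10$ by PDE methods. Jakobsen, Picarelli and Reisinger \cite{JPR19} reached $1/4$ by also smoothing the data in Krylov's construction and expanding to second order. We take from them the second order expansion and the resulting balance of $\eps$ against $h\eps^{-3}$. Theirs is the rate quoted in recent work such as \cite{BCSW26}, and their proof is adapted to a state-constrained problem in \cite{BNP26}.

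Parts of this construction have been avoided in related settings. Picarelli and Reisinger \cite{PR18} compare two discrete-time problems using Euler steps, shaking and mollification in space only, but they quote \cite{JPR19} to pass to continuous time. Blessing, Jiang, Kupper and Liang \cite{BJKL23} obtain rates for convex semigroups by space-time mollification without shaking. They assume that the one-step operator commutes with translation by $x$ up to $O(h|x|)$ on Lipschitz functions, which in general fails when $\sigma$ depends on the state.

Our proof rests on two devices. The first is the inf-convolution, which replaces the shaken problem by a formula. This is a classical regularisation \cite{LL86}, and it has been combined with mollification for degenerate equations, for instance by Ishii \cite{Ish95}. The second, which we have not seen used for this problem, is a kernel depending on the control. The supersolution must be the same for all controls, but the kernel used to \emph{verify} that it is a supersolution need not be. This freedom allows plain linear interpolation in time.

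Section \ref{sec:main} contains the complete proof of the order $1/4$. Section \ref{sec:half}, which is not needed for it, uses the same freedom to obtain the sharp order $1/2$.

\section{Main result}\label{sec:main}

From now on (H1)--(H3) are in force. As in \cite{JPR19}, the horizon and the dimensions are regarded as fixed: $C$ denotes a constant which depends only on them and on $C_0$, $C_1$, and which may change from line to line.

\begin{theo}[{\cite[Theorem 2.1]{JPR19}}]\label{theo:main}
For all $(s,x)\in[0,T]\times\R^d$ and $h>0$,
\[
0\le v(s,x)-v_h(s,x)\le Ch^{1/4}.
\]
\end{theo}

The lower bound holds because $\cA_h\subseteq\cA$. For the upper bound, a shift of time reduces the claim to $s=0$, since the constants below remain valid for shorter horizons. Also $|J^\alpha(0,x)-g(x)|\le C$ for all $\alpha$, so we may assume $h\le h_0$ for a small constant $h_0\le1$. We write
\[
N:=\lceil T/h\rceil,\qquad t_n:=\min(nh,T),\qquad h_n:=t_{n+1}-t_n\le h.
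\]

\subsection{The Bellman recursion and its regularisation}\label{subsec:background}

Set $V_N:=g$ and, for $n=N-1,\dots,0$,
\begin{equation}\label{eq:V}
V_n(y):=\sup_{a\in A}Q_n(y,a),\qquad
Q_n(y,a):=\E\Big[\int_0^{h_n}f_a(t_n+r,X^{a,t_n,y}_r)\dd r+V_{n+1}(X^{a,t_n,y}_{h_n})\Big].
\end{equation}
The following facts are standard; we include their proof.

\begin{prop}\label{prop:V}
Each $V_n$ is $C$-Lipschitz, and $V_0\le v_h(0,\cdot)$.
\end{prop}

\begin{proof}
It\^o's formula and Gronwall's lemma give $\E|X_r^{a,t_n,y}-X_r^{a,t_n,y'}|^2\le e^{2cr}|y-y'|^2$ with $c=C_0+C_0^2/2$. So if $V_{n+1}$ has Lipschitz constant $\ell$, then $Q_n(\cdot,a)$ and $V_n$ have Lipschitz constant $e^{ch_n}(\ell+C_1h_n)$. By induction all these constants are at most $C_1(1+T)e^{cT}$.

Divide $\R^d$ into cubes of diameter $\delta$ and choose a $\delta$-optimal $a$ at the centre of each. This gives Borel maps $a_n:\R^d\to A$, with countably many values, such that $Q_n(y,a_n(y))\ge V_n(y)-C\delta$. Starting from $(0,x)$, use the control $\alpha_r:=a_n(X_{t_n})$ on the $n$th interval. Then $\alpha\in\cA_h$, and by the Markov property for constant controls,
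\[
\E\Big[\int_{t_n}^{t_{n+1}}f_{\alpha_r}(r,X_r)\dd r+V_{n+1}(X_{t_{n+1}})\Big]
=\E\, Q_n\big(X_{t_n},a_n(X_{t_n})\big)\ge\E\, V_n(X_{t_n})-C\delta .
\]
Summing over $n$ gives $v_h(0,x)\ge V_0(x)-CN\delta$. Let $\delta\to0$.
\end{proof}

For $\eps\in[\sqrt h,1]$ and a constant $\lambda\ge0$, define the inf-convolution
\begin{equation}\label{eq:u}
u_n(x):=\inf_{y\in\R^d}\Big\{V_n(y)+\frac{K_n}{\eps}|x-y|^2\Big\},\qquad K_n:=e^{\lambda(T-t_n)}\ge1 .
\end{equation}
Substituting $y=x+e$ and using that $V_n$ is $C$-Lipschitz, we see that
\begin{equation}\label{eq:ubounds}
u_n\text{ is $C$-Lipschitz}\qquad\text{and}\qquad V_n-C\eps\le u_n\le V_n .
\end{equation}
The purpose of \eqref{eq:u} is that $u_n$ nearly satisfies the Bellman inequality with coefficients frozen at any nearby point. Given $(t,z,a)\in[0,T]\times\R^d\times A$, the frozen process, its semigroup and its generator are
\[
\xi_r:=b_a(t,z)\,r+\sigma_a(t,z)W_r,\qquad P_r\phi(x):=\E\,\phi(x+\xi_r),\qquad
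L:=b_a(t,z)\cdot D+\tfrac12\operatorname{tr}\big[\sigma_a\sigma_a^\top(t,z)D^2\big].
\]
We suppress their dependence on $(t,z,a)$. Having constant coefficients, $L$ and $P_r$ commute with each other and with convolutions.

\begin{prop}\label{prop:u}
There is $\lambda\le C$ such that, for all $(t,z,a)$, $0\le n<N$ and $x\in\R^d$,
\begin{equation}\label{eq:step}
h_nf_a(t,z)+P_{h_n}u_{n+1}(x)-u_n(x)\le\frac{Ch_n}{\eps}\big(\eps^2+|x-z|^2+|t-t_n|\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $y\in\R^d$, and put $X:=X^{a,t_n,y}$ and $\Delta:=(|x-y|^2+\eps^2+|x-z|^2+|t-t_n|)^{1/2}$. For $r\le h_n\le\eps^2$ we have $\E|X_r-y|^2\le C\eps^2$, because $b$ and $\sigma$ are bounded. Hence
\begin{equation}\label{eq:freeze}
\E|\varphi_a(t_n+r,X_r)-\varphi_a(t,z)|^2\le C\Delta^2\qquad\text{for }\varphi\in\{b,\sigma,f\}.
\end{equation}
It follows that $R:=X_{h_n}-y-\xi_{h_n}$ satisfies $|\E R|\le Ch_n\Delta$ and $\E|R|^2\le Ch_n\Delta^2$, so
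\[
\E|x+\xi_{h_n}-X_{h_n}|^2=\E|x-y-R|^2\le|x-y|^2+Ch_n\Delta^2 .
\]
Use $X_{h_n}$ as a competitor in the infimum defining $u_{n+1}(x+\xi_{h_n})$. With \eqref{eq:freeze} for $f$, this gives
\begin{align*}
h_nf_a(t,z)+P_{h_n}u_{n+1}(x)
&\le Q_n(y,a)+Ch_n\Delta+\frac{K_{n+1}}{\eps}\big(|x-y|^2+Ch_n\Delta^2\big)\\
&\le V_n(y)+\frac{K_{n+1}}{\eps}\big(|x-y|^2+2Ch_n\Delta^2\big),
\end{align*}
since $\Delta\le\Delta^2/\eps$. Here $C$ does not depend on $\lambda$, and we choose $\lambda:=2C$. Then $K_{n+1}(1+\lambda h_n)\le K_n$, so the last line is at most
\[
V_n(y)+\frac{K_n}{\eps}|x-y|^2+\frac{\lambda e^{\lambda T}h_n}{\eps}\big(\eps^2+|x-z|^2+|t-t_n|\big).
\]
Take the infimum over $y$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{subsec:proof}\

\medskip
\noindent 1)\quad\emph{Definition of $w$.}
Let $\eps:=h^{1/4}$. Let $\rho$ be the probability density on $\R^d$ proportional to $(1+|x|^2)^{-d-1}$, and $\rho_\eps(x):=\eps^{-d}\rho(x/\eps)$. Then
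\begin{equation}\label{eq:rho}
\int|x|^2\rho_\eps(x)\dd x\le C\eps^2\qquad\text{and}\qquad|D^j\rho_\eps|\le C\eps^{-j}\rho_\eps\quad(1\le j\le4).
\end{equation}
By \eqref{eq:ubounds} and \eqref{eq:rho}, the smooth functions $w_n:=\rho_\eps*u_n$ satisfy
\begin{equation}\label{eq:w}
|w_n-V_n|\le C\eps\qquad\text{and}\qquad|D^jw_n|\le C\eps^{1-j}\quad(1\le j\le4).
\end{equation}
Define $w$ by $w(t_n,\cdot):=w_n$ and linear interpolation in time.

\medskip
\noindent 2)\quad\emph{Upper bound on $\partial_tw+Lw+f_a$.}
Fix $(t,z,a)$ with $t_n<t<t_{n+1}$. Put $\theta:=t_{n+1}-t$ and
\[
k:=(1-\theta L)\rho_\eps .
\]
By \eqref{eq:rho}, $|\theta L\rho_\eps|\le Ch\eps^{-2}\rho_\eps=C\sqrt h\,\rho_\eps\le\rho_\eps$ if $h_0$ is small. Thus $0\le k\le2\rho_\eps$, and $\int k=1$. Multiplying \eqref{eq:step} by $k(z-x)$ and integrating over $x$, we obtain
\begin{equation}\label{eq:avg}
h_nf_a(t,z)+(1-\theta L)\big(P_{h_n}w_{n+1}-w_n\big)(z)\le Ch_n\eps .
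\end{equation}
Dynkin's formula $P_r\phi-\phi=\int_0^rP_sL\phi\dd s$ and the bound $|L^2w_{n+1}|\le C\eps^{-3}$ give
\[
|P_{h_n}w_{n+1}-w_{n+1}-h_nLw_{n+1}|\le Ch_n^2\eps^{-3},\qquad
|LP_{h_n}w_{n+1}-Lw_{n+1}|\le Ch_n\eps^{-3}.
\]
So, up to an error $Ch_n^2\eps^{-3}$, the function $(1-\theta L)(P_{h_n}w_{n+1}-w_n)$ equals
\[
w_{n+1}-w_n+L\big(\theta w_n+(h_n-\theta)w_{n+1}\big)=h_n(\partial_tw+Lw)(t,\cdot).
\]
Dividing \eqref{eq:avg} by $h_n$ therefore yields
\begin{equation}\label{eq:super}
(\partial_tw+Lw)(t,z)+f_a(t,z)\le C(\eps+h\eps^{-3})\le C\eps .
\end{equation}

\medskip
\noindent 3)\quad\emph{Conclusion.}
At the point $(t,z)$ itself, $L$ is the generator of the original diffusion with control $a$. Let $\alpha\in\cA$ and $X=X^{\alpha,0,x}$. Apply It\^o's formula to $w(t,X_t)$ on each $[t_n,t_{n+1}]$ and use \eqref{eq:super} with $(z,a)=(X_t,\alpha_t)$. The stochastic integral has mean zero because $Dw$ is bounded, so
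\[
\E\Big[\int_0^Tf_{\alpha_t}(t,X_t)\dd t+w_N(X_T)\Big]\le w_0(x)+C\eps .
\]
By \eqref{eq:w} and Proposition \ref{prop:V}, $J^\alpha(0,x)\le V_0(x)+C\eps\le v_h(0,x)+Ch^{1/4}$. Taking the supremum over $\alpha$ proves the theorem. \qed

\subsection{Comparison with \cite{JPR19}}\label{subsec:comparison}

Four components of the proof in \cite{JPR19} are absent here.
\begin{itemize}
\item The control problem with smoothed data, and its comparison with the original one. We apply the generator twice only after freezing it, so the data are never differentiated.
\item The shaken control problem, whose stability, regularity and dynamic programming principle are imported there from \cite{Kry99}. We use only the recursion \eqref{eq:V} for the original problem and the one-step estimate \eqref{eq:step}.
\item Mollification in time, which requires H\"older continuity of the value function in time and a longer horizon. We estimate no time increments of $V_n$, $u_n$ or $w_n$.
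\item The separate argument near the terminal time. Our proof applies unchanged to any deterministic partition with mesh at most $h$.
\end{itemize}
The last two savings come from the kernel $k$. Averaging \eqref{eq:step} against $\rho_\eps$ would produce $Lw_{n+1}$ where $Lw(t,\cdot)$ is needed. The direct bound on their difference is of order $h^{1/2}\eps^{-2}$, which leads back to the rate $1/6$. The correction $-\theta L\rho_\eps$ supplies exactly the missing term, and the tails of $\rho$ keep the corrected kernel nonnegative.

\section{Consequences for the optimal rate}\label{sec:half}

The error in \eqref{eq:step} is acceptable all the way down to $\eps=\sqrt h$. Only the truncation error $h\eps^{-3}$ forced a larger $\eps$, and a less explicit kernel removes that error altogether.

\begin{theo}\label{theo:half}
For all $(s,x)\in[0,T]\times\R^d$ and $h>0$, we have $0\le v(s,x)-v_h(s,x)\le Ch^{1/2}$.
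\end{theo}

\subsection{Improvement to order 1/2}

We need a single density which has every sufficiently concentrated law as a convolution factor. The construction is the Neumann series argument familiar from the proof of Wiener's $1/f$ lemma \cite{Wie32}, carried out with a polynomial weight. Put $\omega(y):=(1+|y|)^{-d-4}$ for $y\in\R^{d+1}$; this function has finite second moments.

\begin{prop}\label{prop:kernel}
For each $M>0$ there is a probability density $\kappa=O(\omega)$ on $\R^{d+1}$ with the following property. If $\zeta$ is a random vector with $\E(1+|\zeta|)^{d+5}\le M$, then $\kappa=\E\,k(\cdot+\zeta)$ for some smooth probability density $k\le2\kappa$, each derivative of which is $O(\omega)$.
\end{prop}

\begin{proof}
Take a nonzero Schwartz function $\psi\ge0$ whose Fourier transform has compact support, for example the squared modulus of the Fourier transform of a test function. Normalise it so that $\kappa:=\psi*\omega$ has integral one. Since
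\[
\omega(y)\omega(y')\le\omega(y-y')\le\omega(y)/\omega(y'),
\]
$\kappa$ lies between two positive multiples of $\omega$, and there is a constant $B$ such that
\begin{equation}\label{eq:weight}
|\phi|\le\kappa\quad\Longrightarrow\quad|\nu*\phi|\le B\|\nu\|\,\kappa,\qquad\text{where }\|\nu\|:=\int|\nu|/\omega .
\end{equation}
Choose a real Schwartz function $\chi$ with $\hat\chi=1$ on the support of $\hat\psi$, so that $\chi*\kappa=\kappa$. For $\Lambda\ge1$ let $S\phi:=\phi-\E\,\phi(\cdot+\zeta/\Lambda)$. Integrating $D\chi$ along segments gives
\[
\|S\chi\|\le\Lambda^{-1}\,\E\big[|\zeta|(1+|\zeta|)^{d+4}\big]\,\|D\chi\|\le\Lambda^{-1}M\|D\chi\|.
\]
Fix $\Lambda$, depending only on $d$ and $M$, so that $B\|S\chi\|\le1/2$. As $S^{j+1}\kappa=(S\chi)*S^j\kappa$, induction and \eqref{eq:weight} show that $|S^j\kappa|\le2^{-j}\kappa$. Hence $k:=\sum_{j\ge0}S^j\kappa$ satisfies
\[
0\le k\le2\kappa\qquad\text{and}\qquad\E\,k(\cdot+\zeta/\Lambda)=(1-S)k=\kappa .
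\]
In particular $\int k=1$. Smoothness and the derivative bounds follow from $k=\chi*k$ and \eqref{eq:weight}. Finally, replace $\kappa$ and $k$ by $\Lambda^{-d-1}\kappa(\cdot/\Lambda)$ and $\Lambda^{-d-1}k(\cdot/\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:half}]
As before, assume $s=0$ and $h\le1$. We use Section \ref{subsec:background} with $\eps:=\sqrt h$.

\medskip
\noindent 1)\quad\emph{Extension to all times.}
By \eqref{eq:V} and Proposition \ref{prop:V}, $|V_n-V_{n+1}|\le C\sqrt h$, and then $|u_n-u_{n+1}|\le C\sqrt h$ by \eqref{eq:ubounds}. Put $u_n:=u_0$ for $n<0$, $u_n:=u_N$ for $n>N$, and $u(r,x):=u_{\lfloor r/h\rfloor}(x)$ for $r\in\R$. Then
\begin{equation}\label{eq:osc}
|u(r,x)-u(r',x')|\le C\big(\sqrt h+|r-r'|/\sqrt h+|x-x'|\big).
\end{equation}
Let $I:=[0,T-h)$, which is empty if $T\le h$. For every $(t,z,a)$ and every $(r,x)\in\R^{d+1}$,
\begin{equation}\label{eq:step2}
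hf_a(t,z)+\E\,u(r+h,x+\xi_h)-u(r,x)\le C\sqrt h\,\big(h+|x-z|^2+|t-r|+\mathbf 1_{\{r\notin I\}}\big).
\end{equation}
For $r\in I$ this follows from \eqref{eq:step} with $n=\lfloor r/h\rfloor$, for which $h_n=h$. For $r\notin I$ it follows from \eqref{eq:osc}.

\medskip
\noindent 2)\quad\emph{Upper bound on $\partial_tw+Lw+f_a$.}
Let $\tau$ be uniform on $[0,h]$ and independent of $W$. The vector $\zeta:=(\tau/h,\xi_\tau/\sqrt h)$ satisfies the hypothesis of Proposition \ref{prop:kernel} with a constant $M$ independent of $h$ and $(t,z,a)$. Let $\kappa$ and $k$ be the corresponding densities, put $\kappa_h(r,x):=h^{-1-d/2}\kappa(r/h,x/\sqrt h)$, and define $k_h$ likewise. Convolving in space and time, set
\[
w:=\kappa_h*u\qquad\text{and}\qquad\phi:=k_h*u .
\]
Although $\phi$ depends on $(t,z,a)$, the function $w$ does not. By \eqref{eq:osc}, both are smooth with bounded derivatives of every positive order, and $|w-u|\le C\sqrt h$. The relation between the kernels says that $w(r,x)=h^{-1}\int_0^h\E\,\phi(r+s,x+\xi_s)\dd s$. Hence Dynkin's formula gives the exact identity
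\[
h(\partial_tw+Lw)(t,z)=\int_0^h\E\,(\partial_t\phi+L\phi)(t+s,z+\xi_s)\dd s=\E\,\phi(t+h,z+\xi_h)-\phi(t,z).
\]
Multiply \eqref{eq:step2} by $k_h(t-r,z-x)$, integrate over $(r,x)$, and use $0\le k_h\le2\kappa_h$. By the identity just obtained,
\begin{equation}\label{eq:super2}
(\partial_tw+Lw)(t,z)+f_a(t,z)\le C\sqrt h+\frac{C}{\sqrt h}\,\mathbb P(t-h\Theta\notin I),
\end{equation}
where $\Theta$ is the time coordinate of a random vector with density $\kappa$.

\medskip
\noindent 3)\quad\emph{Conclusion.}
The set of $t\in[0,T]$ with $t-h\Theta\notin I$ has length at most $h(1+|\Theta|)$. So the right side of \eqref{eq:super2}, which depends on $t$ alone, has integral at most $C\sqrt h$ over $[0,T]$. Moreover, $w(0,\cdot)\le V_0+C\sqrt h$. Since $u(T,\cdot)$ is $u_{N-1}$ or $u_N$, also $w(T,\cdot)\ge g-C\sqrt h$. It\^o's formula now gives $J^\alpha(0,x)\le v_h(0,x)+C\sqrt h$ for every $\alpha\in\cA$, as in step 3) of Section \ref{subsec:proof}.
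\end{proof}

\subsection{Sharpness}

Take $d=p=1$, $A=[0,\pi]$, $b=0$, $\sigma=1$, $g=0$ and $f_a(t,x)=-|\sin(x-a)|$. These data satisfy (H1)--(H3), and the control $\alpha_r=(x+W_r)\bmod\pi$ shows that $v=0$. By the symmetry of $W_r$, for every $\beta\in\R$ and $0\le r\le1$,
\[
\E|\sin(\beta+W_r)|=\tfrac12\E\big[|\sin(\beta+W_r)|+|\sin(\beta-W_r)|\big]\ge\tfrac12\E|\sin(2W_r)|\ge c\sqrt r
\]
with an absolute constant $c>0$. Let $h\le\min(1,T)$ and $\alpha\in\cA_h$. Conditioning on $\mathcal F_{nh}$ shows that each full interval $[nh,(n+1)h)$ contributes at most $-\frac23ch^{3/2}$ to $J^\alpha(0,x)$. There are at least $T/(2h)$ such intervals and $f\le0$, so
\[
v(0,x)-v_h(0,x)\ge\tfrac13cT\sqrt h .
\]

\section{Discussion and conclusions}

The order $1/4$ follows from one inequality for an inf-convolution of the discrete value function, averaged against the kernel $(1-\theta L)\rho_\eps$. The proof needs only It\^o calculus and the Markov property of diffusions with a constant control.

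The same inequality, averaged against the kernel of Proposition \ref{prop:kernel}, shows that the best order under (H1)--(H3) is $1/2$. The order $1/4$ is called optimal in \cite{JPR19}, but the argument in Section 2.3 there concerns the truncation error of that method and gives no lower bound on $v-v_h$, so there is no conflict. The proof of Theorem \ref{theo:half} uses the exact semigroup of the frozen generator. It makes no claim about schemes which replace the Gaussian increments by discrete ones.

\end{document}
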